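\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Hyperbolic 3-orbifolds of small diameter]{Hyperbolic 3-orbifolds of small diameter:\\ a counterexample to a conjecture of Martin}
\author{Claude}
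\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Martin conjectured that the hyperbolic $3$-orbifold of least volume also has least diameter. This conjecture is disproved. The diameter of that orbifold is shown to be $0.8955\ldots$, and a closed orientable arithmetic orbifold of diameter less than $0.642$ is exhibited.

The conjecture does hold, with uniqueness of the minimizer, for orbifolds that have a point with icosahedral isotropy. Thus an orbifold of least diameter has no such point.

The conjecture arose from the problem of finding the optimal constant of quasiconformal homogeneity of hyperbolic manifolds. In dimension at least three, this constant is expressed in terms of the least diameter. In dimension three, it is less than $2.62$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the least diameter of a closed hyperbolic $3$-orbifold, and its role in the theory of quasiconformally homogeneous manifolds.

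That theory began with the work of Gehring and Palka \cite{GP} on Euclidean domains. It was carried over to hyperbolic manifolds by Bonfert-Taylor, Canary, Martin and Taylor \cite{BCMT}. A manifold is \emph{$K$-quasiconformally homogeneous} when any point can be sent to any other by a $K$-quasiconformal self-homeomorphism. They proved that, in each dimension $n\ge3$, such a constant $K$ stays away from $1$ for hyperbolic manifolds other than $\HH^n$. The reason is that the manifold must be a regular cover of a closed orbifold, whose diameter cannot be too small. The search for the optimal constant thus leads to the search for the orbifold of least diameter.

In dimension two, that orbifold was found by Bonfert-Taylor, Martin, Reid and Taylor \cite{BMRT}. It is the $(2,3,7)$-triangle orbifold, which also has least area. In dimension three, the orbifold of least volume was identified by Chinburg and Friedman \cite{CF} in the arithmetic case, and by Gehring, Marshall and Martin \cite{GM}, \cite{MM} in general. It is $\OO_0=\HH^3/\Gamma_0$, where $\Gamma_0$ is the extension of index two of the rotation subgroup of the Coxeter group $[3,5,3]$. The following statement is recorded among the open problems of the survey of Bonfert-Taylor, Canary and Taylor \cite[Section~5]{BCT}.

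\begin{conj}[Martin]
The hyperbolic $3$-orbifold of minimum diameter is $\OO_0$.
\end{conj}

Our main theorem shows that this is false.

\begin{thm}\label{t: main}
The following properties hold:
\begin{enumerate}
\item[(i)] The diameter of $\OO_0$ is the number $R_0=0.8955\ldots$ given by
\[
\cosh^2R_0=\frac{17+7\sqrt5}{16}\;.
\]
\item[(ii)] There is a closed orientable arithmetic hyperbolic $3$-orbifold $\OO_1$ with
\[
\diam\OO_1<0.642\;.
\]
\end{enumerate}
\end{thm}

The closest earlier information known to us is numerical. Cornish and Spergel \cite{CS} estimated the diameters of some small closed manifolds, reporting about $0.84$ for the Weeks manifold. In view of~(i), that estimate is evidence against the conjecture, but we know of no proof of it, nor of any comparison with $\OO_0$. The bound in~(ii) is considerably smaller, and its proof can be checked by hand.

A point of an orbifold will be called \emph{icosahedral} if its isotropy group is the rotation group of the icosahedron. The orbifold $\OO_0$ has such a point, and the conjecture is true within this class.

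\begin{thm}\label{t: icosahedral}
Let $\OO$ be a closed orientable hyperbolic $3$-orbifold with an icosahedral point. Then $\diam\OO\ge R_0$, with equality if and only if $\OO$ is isometric to $\OO_0$.
\end{thm}

Distances between icosahedral points have been studied by Derevnin and Mednykh \cite{DM} and by Gehring and Martin \cite{GM}. The proof of Theorem~\ref{t: icosahedral} also examines a closest pair of such points, but their results are not needed. Theorems~\ref{t: main} and~\ref{t: icosahedral} have the following direct consequence.

\begin{cor}
A closed orientable hyperbolic $3$-orbifold of least diameter has no icosahedral point.
\end{cor}

To return to homogeneity, consider the following three quantities:
\begin{itemize}
\item $K_n$ is the infimum of the numbers $K$ such that some hyperbolic $n$-manifold other than $\HH^n$ is $K$-quasiconformally homogeneous.
\item $\delta_n$ is the infimum of the diameters of closed hyperbolic $n$-orbifolds.
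\item $D_n(r)$ is the infimum of the dilatations of the quasiconformal homeomorphisms of $\HH^n$ that are the identity on $\partial\HH^n$ and move some point a distance at least $r$.
\end{itemize}

\begin{thm}\label{t: K_n}
For every $n\ge3$, we have $K_n=D_n(\delta_n)$. Moreover $K_3<2.62$.
\end{thm}

In this equality, the lower bound is the argument of \cite{BCMT}. The upper bound adapts the two-dimensional argument of \cite{BMRT}, as proposed in \cite[Section~5]{BCT}. We do not determine $\delta_3$ or $K_3$, and we do not claim that $\OO_1$ has least diameter.

Section~\ref{s: prelim} fixes the notation and collects some facts about the icosahedral group. Theorem~\ref{t: main}-(i) and Theorem~\ref{t: icosahedral} are proved in Section~\ref{s: icosahedral}, Theorem~\ref{t: main}-(ii) in Section~\ref{s: example}, and Theorem~\ref{t: K_n} in Section~\ref{s: K_n}. The last section lists the problems that remain.

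\section{Notation and preliminaries}\label{s: prelim}

\subsection{Conventions}

Hyperbolic manifolds and orbifolds are complete, connected and oriented, with curvature $-1$. For a discrete group $\Gamma\subset\Iso^+(\HH^n)$, the distance in $\HH^n/\Gamma$ between the classes of $x$ and $y$ is $d(x,\Gamma y)$. The stabilizer of a point $o$ is denoted by $\Gamma_o$. The \emph{covering radius} of the orbit $\Gamma o$ is $\sup_xd(x,\Gamma o)$, which is at most $\diam(\HH^n/\Gamma)$.

Hyperbolic balls are convex. So the greatest distance between a point of one compact convex polytope and a point of another is attained at a pair of vertices. In the Klein model, hyperbolic and Euclidean convexity agree, and
\begin{equation}\label{Klein}
\cosh d(x,x')=\frac{1-x\cdot x'}{\sqrt{(1-|x|^2)(1-|x'|^2)}}\;.
\end{equation}

Quasiconformal maps preserve orientation, and their dilatation is the maximum of the inner and outer dilatations \cite{V}.

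\subsection{The icosahedral group}\label{ss: icosahedral group}

Let $I\subset\mathrm{SO}(3)$ be the icosahedral group. It is its own normalizer in $\mathrm{SO}(3)$. A unit vector on a rotation axis of order $m$ will be called an \emph{$m$-pole}. There are twelve $5$-poles, which form one orbit, and two adjacent ones make the angle
\[
\theta=\arccos(1/\sqrt5)\approx63.43^\circ\;.
\]
The sphere is tiled by the reflected copies of a triangle whose vertices $P_2,P_3,P_5$ are poles of the indicated orders. We can take
\[
P_2=(0,0,1)\;,\quad P_3\approx(0,0.35682,0.93417)\;,\quad P_5\approx(0.52573,0,0.85065)\;.
\]
Its sides are $P_2P_3\approx20.91^\circ$, $P_2P_5=\theta/2\approx31.72^\circ$ and $P_3P_5\approx37.38^\circ$. The three smallest positive angles between a $5$-pole and another pole are
\begin{equation}\label{angles}
\theta/2\approx31.72^\circ\;,\qquad P_3P_5\approx37.38^\circ\;,\qquad 90^\circ-\theta/2\approx58.28^\circ\;,
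\end{equation}
and the second one occurs only for $3$-poles.

For a unit vector $w$, let $\sep(w)$ be the least angle between distinct elements of $Iw$.

\begin{lemma}\label{l: sep}
The following properties hold:
\begin{enumerate}
\item[(i)] If $\sep(w)>27.5^\circ$, then $w$ is a pole.
\item[(ii)] If $\sep(w)>45^\circ$, then $w$ is a $5$-pole.
\item[(iii)] Any two $I$-orbits of unit vectors contain vectors at an angle less than $45^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_m$ be the spherical cap with center $P_m$ and radius $r_m<90^\circ$, where $\sin r_m\,\sin(\pi/m)=\sin13.75^\circ$. The rotation of angle $2\pi/m$ about $P_m$ moves each point of $C_m$ by at most $27.5^\circ$. We have
\[
r_2=13.75^\circ\;,\qquad r_3>15.9^\circ\;,\qquad r_5>23.8^\circ\;.
\]
Thus each side of $P_2P_3P_5$ is covered by the caps at its ends. The direction of $(7,6,40)$ lies in all three caps, because its angles with $P_2$, $P_3$ and $P_5$ are less than $13^\circ$, $15.8^\circ$ and $23.3^\circ$, respectively. Since the caps are convex, they cover the triangle. This gives~(i).

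The value of $\sep$ is $36^\circ$ at the $2$-poles and $2P_2P_3<42^\circ$ at the $3$-poles. So~(ii) follows from~(i).

Finally, the union of $P_2P_3P_5$ and its reflection in $P_2P_5$ is a fundamental domain of $I$. It is a triangle with all sides less than $42^\circ$, which gives~(iii).
\end{proof}

\section{Orbifolds with an icosahedral point}\label{s: icosahedral}

We first compute the diameter of $\OO_0$. Then we show that a group with an icosahedral point and no larger diameter must reproduce the geometry of $\Gamma_0$.

\subsection{The diameter of $\OO_0$}

Let $T=A_0A_1A_2A_3$ be the Coxeter tetrahedron $[3,5,3]$. Its dihedral angles are $\pi/3$ at $A_0A_1$ and $A_2A_3$, $\pi/5$ at $A_0A_3$, and $\pi/2$ at the other edges. Let $W$ be the group generated by the reflections in its faces, and $W^+$ the rotation subgroup. Let $\tau$ be the half-turn of $T$ that exchanges $A_0$ with $A_3$, and $A_1$ with $A_2$. Then $\Gamma_0=\langle W^+,\tau\rangle$. The stabilizers of $A_0$ and $A_3$ are icosahedral, and together they generate $W^+$.

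The triangle $A_0A_1A_2$ has a right angle at $A_1$, and $A_0A_2A_3$ has one at $A_2$. Put $a=|A_0A_1|=|A_2A_3|$, $b=|A_1A_2|$ and $c=|A_0A_2|$. The cofactors of the Gram matrix of $T$ give
\[
\cosh^2a=\frac{3(3+\sqrt5)}8\;,\qquad\cosh b=\frac{1+\sqrt5}3\;.
\]
Hence $a\approx0.8683$, $b\approx0.3942$, $c\approx0.9727$ and $|A_0A_3|\approx1.3826$.

\begin{proof}[Proof of Theorem~\ref{t: main}-(i)]
We have $\Gamma_0A_0=WA_0\cup WA_3$. Since $T$ is a chamber of the reflection group $W$, we have $d(x,WA)=d(x,A)$ for all $x,A\in T$. So the covering radius of $\Gamma_0A_0$ is
\[
\max_{x\in T}\,\min\{d(x,A_0),d(x,A_3)\}\;.
\]
The bisector of $A_0$ and $A_3$ cuts $T$ into two polytopes, which are exchanged by $\tau$. Thus we need the greatest distance from $A_0$ to a vertex of the polytope that contains it. Apart from $A_0$, those vertices are the following:
\begin{itemize}
\item The midpoint $M$ of $A_1A_2$. Here
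\[
\cosh^2d(A_0,M)=\cosh^2a\,\cosh^2(b/2)=\frac{17+7\sqrt5}{16}\;,
\]
so $d(A_0,M)=R_0$.
\item The point $A_1$ and the midpoint of $A_0A_3$. Their distances to $A_0$ are less than $R_0$.
\item A point of $A_0A_2$ and its image by $\tau$. Both are at the distance $t$ from $A_0$ given by $\cosh t=\cosh a\,\cosh(c-t)$. Since $t\ge a$, we get $0\le c-t\le c-a<b/2$, and therefore $t<R_0$.
\end{itemize}
So the covering radius is $R_0$, and $\diam\OO_0\ge R_0$.

By Lemma~\ref{l: sep}-(iii), any two points of $\OO_0$ have lifts in an isosceles triangle with apex $A_0$, legs of length $R_0$, and apex angle $\phi<45^\circ$. Since $\cosh R_0<2$, we have $\cos\phi>\cosh R_0/(1+\cosh R_0)$. This means that
\[
\cosh^2R_0-\sinh^2R_0\,\cos\phi<\cosh R_0\;.
\]
Thus the base is shorter than the legs, and $\diam\OO_0\le R_0$.
\end{proof}

\begin{rem}
The orbit of $A_0$ does not change if $\Gamma_0$ is enlarged to $\langle W,\tau\rangle$. So the non-orientable quotient also has diameter $R_0$, and allowing reflections does not rescue the conjecture.
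\end{rem}

\subsection{Extremality of $\OO_0$}

\begin{proof}[Proof of Theorem~\ref{t: icosahedral}]
Let $\OO=\HH^3/\Gamma$, with $\Gamma_o$ icosahedral, and suppose that $\diam\OO\le R_0$. We must prove that $\Gamma$ is conjugate to $\Gamma_0$. Let $\ell$ be the least distance between distinct points of $\Gamma o$, and put $\lambda=\cosh\ell$.

\begin{claim}\label{cl: lambda}
$\lambda<2.388$.
\end{claim}

The set of points at least as close to $o$ as to any other point of $\Gamma o$ is a compact convex polytope. Any vertex of it is at the same distance $r\le R_0$ from four distinct points of $\Gamma o$. Among four unit vectors, some two have inner product at least $-1/3$. Hence
\[
\lambda\le\cosh^2r+\tfrac13\sinh^2r\le\frac{13+7\sqrt5}{12}<2.388\;.
\]

\begin{claim}\label{cl: 5-axis}
If two points of $\Gamma o$ are at distance $\ell$, then the line through them is an axis of order $5$ of both stabilizers.
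\end{claim}

Let $w$ be the direction from one of the points to the other. The images of the second point by the stabilizer of the first are at mutual distances at least $\ell$. By the law of cosines and Claim~\ref{cl: lambda},
\[
\cos\sep(w)\le\frac{\lambda}{1+\lambda}<0.705<\cos45^\circ\;.
\]
So Claim~\ref{cl: 5-axis} follows from Lemma~\ref{l: sep}-(ii).

Now take $o_1\in\Gamma o$ at distance $\ell$ from $o$. By Claim~\ref{cl: 5-axis}, there is some $o_2\in\Gamma_oo_1$ such that the isosceles triangle $oo_1o_2$ has angle $\theta$ at $o$. Its base $\ell'$ and its base angle $\psi$ satisfy
\begin{equation}\label{isosceles}
\cosh\ell'-1=(\lambda^2-1)(1-1/\sqrt5)\;,\qquad\cot\psi=\lambda\tan(\theta/2)\;.
\end{equation}

\begin{claim}\label{cl: 3-axis}
The line $o_1o_2$ is an axis of order $3$ of $\Gamma_{o_1}$, and $\psi=P_3P_5$.
\end{claim}

Let $w$ be the direction from $o_1$ to $o_2$, and compute $\sep(w)$ with respect to $\Gamma_{o_1}$. Claim~\ref{cl: lambda} and~\eqref{isosceles} give $\cosh\ell'<3.6$. The points of $\Gamma_{o_1}o_2$ are at mutual distances at least $\ell$, so
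\[
1-\cos\sep(w)\ge\frac{\lambda-1}{\sinh^2\ell'}
=\frac1{(1-1/\sqrt5)(\lambda+1)(\cosh\ell'+1)}>0.116\;.
\]
Since $1-\cos27.5^\circ<0.114$, the vector $w$ is a pole by Lemma~\ref{l: sep}-(i). It makes the angle $\psi$ with the direction from $o_1$ to $o$, which is a $5$-pole. From $1<\lambda<2.388$ and~\eqref{isosceles}, we get $34^\circ<\psi<90^\circ-\theta/2$. Comparing with~\eqref{angles}, we obtain Claim~\ref{cl: 3-axis}.

By Claim~\ref{cl: 3-axis} and~\eqref{isosceles}, the number $\ell$ and the congruence class of $oo_1o_2$ do not depend on $\Gamma$. This triangle also determines two stabilizers: $\Gamma_o$ is generated by the rotations of order $5$ about $oo_1$ and $oo_2$, and $\Gamma_{o_1}$ by the rotations of orders $5$ and $3$ about $o_1o$ and $o_1o_2$.

All of this applies to $\Gamma_0$ with $o=A_0$. In that case we can take $o_1=A_3$, by Claim~\ref{cl: 5-axis} and because $T\cap\Gamma_0A_0=\{A_0,A_3\}$. So, after conjugating $\Gamma$, we can assume that $o=A_0$ and $o_1=A_3$, and that $\Gamma$ and $\Gamma_0$ have the same stabilizers at these points. In particular, $W^+\subset\Gamma$.

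Take $g\in\Gamma$ with $go=o_1$. Then $g^{-1}\tau$ is a rotation about $o$ that normalizes $\Gamma_o$, and so it belongs to $\Gamma_o$. Thus $\Gamma_0\subset\Gamma$. Every point of $\Gamma o$ is within distance $R_0$ of $\Gamma_0o$, and $R_0<|A_0A_3|=\ell$. Hence $\Gamma o=\Gamma_0o$, and therefore $\Gamma=\Gamma_0$.
\end{proof}

\section{An orbifold of smaller diameter}\label{s: example}

The group of $\OO_1$ comes from the units of a quaternion order, and it contains a tetrahedral group. Three further elements confine a fundamental domain to a small polytope, where distances can be estimated directly.

\subsection{Quaternions}

Let $\mathbf H$ be the real quaternion algebra, with the usual basis $1,i,j,k$, and identify the pure quaternions with $\R^3$. In $\mathbf H_\C=\mathbf H\otimes\C\cong M_2(\C)$, the imaginary unit of $\C$ will be written as $\iota$. Quaternion conjugation $q\mapsto\bar q$ is extended $\C$-linearly, and we put $\tr q=q+\bar q$ and $\nr q=q\bar q$. For $q=p+\iota r$ with $p,r\in\mathbf H$, let $q^*=\bar p-\iota\bar r$ and $\|q\|^2=|p|^2+|r|^2$.

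In this notation, the model of hyperbolic space by positive Hermitian matrices of determinant one is
\[
\HH^3=\{\,t+\iota v\mid t>0,\ v\in\R^3,\ t^2-|v|^2=1\,\}\;.
\]
The group $\mathbf H_\C^\times/\C^\times\cong\Iso^+(\HH^3)$ acts by $q\cdot X=qXq^*/|\nr q|$. We use the base point $o=1$ and the Klein coordinates $x=v/t=(x_1,x_2,x_3)$. Real quaternions act on $x$ by the usual rotations.

We have $qq^*=\|q\|^2+2\iota\vect(r\bar p)$, where $\vect$ denotes the pure part. Hence, by~\eqref{Klein},
\begin{equation}\label{bisector}
d(x,o)\le d(x,q\cdot o)\;\Longleftrightarrow\;2\,x\cdot\vect(r\bar p)\le\|q\|^2-|\nr q|\;.
\end{equation}

\subsection{The group}

The polynomial $f(X)=X^4-4X^3+X^2+1$ has a root in $(0,1)$, a root in $(3,4)$, and the roots $u$ and $\bar u$, where
\[
u=\xi+\iota\eta\approx-0.255678+0.520866\,\iota\;.
\]
The error here is less than $3\cdot10^{-6}$. Indeed, $|f|<3\cdot10^{-6}$ and $|f'|>4.9$ at the displayed value, and a quartic has a root within $4|f/f'|$ of any point.

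The field $F=\Q(u)$ has exactly one complex place. Let $\mathfrak o$ be its ring of integers, in which $u$ is a unit. Put $\omega=\frac12(-1+i+j+k)$, and
\begin{gather*}
g_1=\tfrac12\big((u-1)i+j-uk\big)\;,\qquad g_2=\tfrac12\big(-(u+1)i+j+uk\big)\;,\\
g_3=\tfrac12\big(u+i-u^2j\big)\;.
\end{gather*}
A direct computation gives
\begin{equation}\label{g_2, g_3}
g_2=j-i-g_1\;,\qquad g_3=g_1\,j\,g_2\;.
\end{equation}
Let $\Lambda\subset\mathbf H_\C$ be the $\mathfrak o$-algebra generated by $i$, $\omega$ and $g_1$. It contains $j$ and $k$, because $\omega^3=1$ and conjugation by $\omega$ permutes $i,j,k$ cyclically. Let $\Gamma_1$ be the image of $\Lambda^\times$ in $\Iso^+(\HH^3)$.

\begin{prop}\label{p: discrete}
The algebra $\Lambda$ is an order of $F+Fi+Fj+Fk$, the elements $g_1,g_2,g_3$ are units of $\Lambda$, and $\Gamma_1$ is discrete.
\end{prop}

\begin{proof}
We have $\nr g_1=\frac12(u^2-u+1)$ and $\nr g_2=\frac12(u^2+u+1)$. Their sum is $u^2+1$, and their product is $\frac14(u^4+u^2+1)=u^3$. So both are algebraic integers, and indeed units of $\mathfrak o$.

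Thus $i$, $\omega$ and $g_1$ have integral traces and norms. Moreover
\[
\tr(i\omega)=-1\;,\qquad\tr(ig_1)=1-u\;,\qquad\tr(\omega g_1)=0\;.
\]
Any quaternions $q$ and $q'$ satisfy
\begin{gather*}
q^2=(\tr q)\,q-\nr q\;,\\
qq'+q'q=(\tr q)\,q'+(\tr q')\,q+\tr(qq')-\tr q\,\tr q'\;.
\end{gather*}
It follows that $\Lambda$ is spanned over $\mathfrak o$ by the eight products $i^a\omega^bg_1^c$ with $a,b,c\in\{0,1\}$. So it is an order. By~\eqref{g_2, g_3}, it contains $g_2$ and $g_3$. The elements $g_1$ and $g_2$ are units because $g_1^2=-\nr g_1$ and $g_2^2=-\nr g_2$. Therefore so is $g_3$.

The last assertion is the standard construction of arithmetic Kleinian groups \cite[Chapter~8]{MR}, which we recall. Through the infinite places of $F$, the order $\Lambda$ is a lattice in the product of $\mathbf H_\C$ and one copy of $\mathbf H$ for each real place. The group $\Lambda^1$ of its elements of norm one is bounded in the factors $\mathbf H$, and so it is discrete in $\mathbf H_\C$. Finally, $\mathfrak o^\times\Lambda^1$ has finite index in $\Lambda^\times$, because $\mathfrak o^\times/(\mathfrak o^\times)^2$ is finite.
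\end{proof}

Let $\OO_1=\HH^3/\Gamma_1$. Its compactness will follow from Lemmas~\ref{l: Q} and~\ref{l: vertices}.

\begin{rem}
The field $F$ is the quartic field of discriminant $-283$, and $\Gamma_1$ is commensurable with the lattice of second smallest covolume, $0.0408\ldots$, found in \cite{GM}, \cite{MM}. So this commensurability class is well known, and only the estimate of the diameter is new. This identification will not be used.
\end{rem}

\subsection{A polytope that meets every orbit}

Put $m=|u|^2\approx0.33667$ and $\mu=-2\xi\approx0.51136$, and let
\begin{align*}
\alpha&=\big(1+m-\xi-|u^2-u+1|\big)/\eta\approx0.53800\;,\\
\beta&=\big(1+m+\xi-|u^2+u+1|\big)/\eta\approx0.93205\;,\\
\gamma&=\big(1+m+m^2-4m^{3/2}\big)/(2\eta)\approx0.64184\;.
\end{align*}
Let $Q\subset\R^3$ be defined by the inequalities
\begin{gather}
x_1+x_2\ge0\;,\qquad x_1+x_2-x_3\le\alpha\;,\qquad x_1+x_2+x_3\le\beta\;,\label{Q_0}\\
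x_1+mx_2+\mu x_3\le\gamma\;,\label{cut}
\end{gather}
together with those obtained from them by cyclic permutations of the coordinates.

\begin{lemma}\label{l: Q}
In the Klein model, every $\Gamma_1$-orbit meets $Q$.
\end{lemma}

\begin{proof}
The terms of~\eqref{bisector} are as follows:
\[
\begin{array}{c|ccc}
q&\vect(r\bar p)&\|q\|^2&\nr q\\ \hline
2g_1&-\eta\,(1,1,1)&2(1+m-\xi)&2(u^2-u+1)\\
2g_2&\eta\,(1,1,1)&2(1+m+\xi)&2(u^2+u+1)\\
2g_3&-\eta\,(1,m,2\xi)&1+m+m^2&4u^3
\end{array}
\]
Let $x$ be a point of the given orbit at least distance from $o$. By~\eqref{bisector},
\begin{equation}\label{three}
-x_1-x_2-x_3\le\alpha\;,\quad x_1+x_2+x_3\le\beta\;,\quad-x_1-mx_2+\mu x_3\le\gamma\;.
\end{equation}

The elements $i,j,\omega$ generate a tetrahedral group $\Delta\subset\Gamma_1$ that fixes $o$. It acts by cyclic permutations of the coordinates and by changes of two signs. All points of $\Delta x$ are at the same distance from $o$, so they all satisfy~\eqref{three}. Choose $x$ in $\Delta x$ with $x_1+x_2+x_3$ maximal. Comparing $x$ with $(-x_1,-x_2,x_3)$ gives $x_1+x_2\ge0$. Applying~\eqref{three} to these two points gives the rest of~\eqref{Q_0}, and also~\eqref{cut}. The same holds for the cyclic permutations of $x$.
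\end{proof}

\begin{lemma}\label{l: vertices}
The set $Q$ is the convex hull of $0$ and the cyclic permutations of five points,
\begin{gather*}
y_1=\tfrac\alpha3(1,1,-1)\;,\qquad y_2=(\alpha,0,0)\;,\qquad y_3\approx(0.53800,0.12245,0.12245)\;,\\
y_4\approx(0.44265,0.29237,0.19703)\;,\qquad y_5\approx(0.40857,0.19703,0.32646)\;.
\end{gather*}
The points $y_4$ and $y_5$ lie in the plane $x_1+x_2+x_3=\beta$.
\end{lemma}

\begin{proof}
Let $Q'$ be the set defined by~\eqref{Q_0} and its cyclic permutations. Put $t=(\beta-\alpha)/2\approx0.19703$ and $z=(\alpha,t,t)$.

\begin{claim}\label{cl: Q'}
$Q'$ is the convex hull of $0$ and the cyclic permutations of $y_1$, $y_2$ and $z$.
\end{claim}

These ten points belong to $Q'$, which is invariant under all permutations of the coordinates. The part of $Q'$ where $x_1\ge x_2\ge x_3$ consists of the points
\[
a\,(1,1,-1)+b\,(1,0,0)+c\,(1,1,1)
\]
with $a,b,c\ge0$, $3a+b+c\le\alpha$ and $a+b+3c\le\beta$. Since $\alpha<\beta<3\alpha$, the vertices of this part are $0$, $y_1$, $y_2$, $z$, $\frac\beta3(1,1,1)$ and $(\frac{\alpha+t}2,\frac{\alpha+t}2,t)$. The last two are convex combinations of cyclic permutations of $z$. This proves Claim~\ref{cl: Q'}.

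Let $\varphi(x)=x_1+mx_2+\mu x_3$. At the cyclic permutations of $y_1$ and $y_2$, we have $\varphi\le\alpha<\gamma$. Moreover
\[
\varphi(z)\approx0.70508\;,\qquad\varphi(t,\alpha,t)\approx0.47891\;,\qquad\varphi(t,t,\alpha)\approx0.53847\;.
\]
So $z$ is the only vertex of $Q'$ that violates~\eqref{cut}. The edges of $Q'$ at $z$ end at $y_2$, $(t,\alpha,t)$ and $(t,t,\alpha)$. Writing $\sigma=\varphi(z)-\gamma$, the plane $\varphi=\gamma$ meets them at
\begin{gather*}
y_3=z-\frac{\sigma}{m+\mu}(0,1,1)\;,\qquad y_4=z+\frac{\sigma}{1-m}(-1,1,0)\;,\\
y_5=z+\frac{\sigma}{1-\mu}(-1,0,1)\;.
\end{gather*}
The points $y_4$ and $y_5$ are less than half way along their edges. Hence the three corners removed from $Q'$ by~\eqref{cut} and its cyclic permutations are disjoint, and the lemma follows.
\end{proof}

\subsection{The diameter of $\OO_1$}

The polytope $Q$ lies in a ball of radius less than $0.642$ about $o$. The rotation $\omega$ will allow us to get the same bound for the diameter of $\OO_1$, without losing a factor two.

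\begin{proof}[Proof of Theorem~\ref{t: main}-(ii)]
Use cylindrical coordinates about the axis of $\omega$,
\[
h(x)=\frac{x_1+x_2+x_3}{\sqrt3}\;,\qquad\rho(x)=\sqrt{|x|^2-h(x)^2}\;.
\]
Let $p_s=(h(y_s),\rho(y_s))$ for $1\le s\le4$, and let $p_0=(0,0)$ and $p_5=(\beta/\sqrt3,0)$. Their values are:
\[
\begin{array}{c|cccccc}
&p_0&p_1&p_2&p_3&p_4&p_5\\ \hline
h&0&0.10354&0.31061&0.45201&0.53812&0.53812\\
\rho&0&0.29285&0.43927&0.33929&0.17512&0
\end{array}
\]
Let $P$ be the convex hull of these six points. With each of its points, $P$ contains the segment down to the $h$-axis. So the solid of revolution $\{\,x\mid(h(x),\rho(x))\in P\,\}$ is convex. It contains $y_5$, because $h(y_5)=h(y_4)$ and $\rho(y_5)\approx0.151<\rho(y_4)$. By Lemma~\ref{l: vertices}, it contains $Q$. In particular, $Q$ is a compact subset of the Klein ball, and $\OO_1$ is closed by Lemma~\ref{l: Q}.

Take any two points of $\OO_1$, with lifts $x,x'\in Q$. The set $Q$ is invariant under $\omega$, which is a rotation of angle $2\pi/3$ about the axis. So we can assume that the angular coordinates of $x$ and $x'$ differ by at most $\pi/3$. By~\eqref{Klein},
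\[
\cosh d(x,x')\le\Phi(p,p'):=\frac{1-hh'-\frac12\rho\rho'}{\sqrt{(1-h^2-\rho^2)(1-h'^2-\rho'^2)}}\;,
\]
where $p=(h,\rho)$ and $p'=(h',\rho')$ are the points of $P$ that correspond to $x$ and $x'$.

Place two copies of $P$ in half-planes bounded by the axis, at an angle $\pi/3$. Then $\Phi(p,p')$ is the hyperbolic cosine of the distance from $p$ in the first copy to $p'$ in the second. So its maximum is attained at a pair of the points $p_s$. The values of $\Phi$ at these pairs are:
\[
\begin{array}{c|cccccc}
&p_0&p_1&p_2&p_3&p_4&p_5\\ \hline
p_0&1&1.0520&1.1863&1.2122&1.2129&1.1864\\
p_1&&1.0475&1.1276&1.1522&1.1722&1.1786\\
p_2&&&1.1358&1.1290&1.1430&1.1722\\
p_3&&&&1.0846&1.0689&1.0883\\
p_4&&&&&1.0226&1.0223\\
p_5&&&&&&1
\end{array}
\]
All of them are less than $1.2131$, whereas $\cosh0.642>1.2132$. Therefore $\diam\OO_1<0.642$.
\end{proof}

\section{The constant of quasiconformal homogeneity}\label{s: K_n}

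Let $n\ge3$ throughout this section. We need the following result, which rests on McMullen's rigidity theorem \cite[Theorem~2.10]{McM}.

\begin{prop}[Bonfert-Taylor--Canary--Martin--Taylor {\cite{BCMT}; see also \cite[Section~3]{BCT}}]\label{p: BCMT}
Let $N\ne\HH^n$ be a $K$-quasiconformally homogeneous hyperbolic $n$-manifold. Then $N/\Iso^+(N)$ is a closed hyperbolic orbifold. Moreover, for each quasiconformal homeomorphism $f$ of $N$, there is some $g\in\Iso^+(N)$ such that $g^{-1}f$ has a lift to $\HH^n$ that is the identity on $\partial\HH^n$.
\end{prop}

The next lemma makes it unnecessary to know the extremal maps for $D_n$.

\begin{lemma}\label{l: support}
Let $r>0$ and $K>D_n(r)$. Then there are $r'>r$ and $L>0$ with the following property. Whenever $d(x,y)\le r'$ in $\HH^n$, some $K$-quasiconformal homeomorphism supported in $B(x,L)$ takes $x$ to $y$.
\end{lemma}

\begin{proof}
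Use the Poincar\'e ball, with $x=0$, and fix $K'$ with $D_n(r)<K'<K$. There is a $K'$-quasiconformal homeomorphism $f$ of the ball, equal to the identity on the boundary, with $d(0,f(0))\ge r$. Its extension to $\R^n$ by the identity is $K'$-quasiconformal \cite[Theorem~35.1]{V}. For $0<s<1$, the map $f_s(z)=sf(z/s)$ is $K'$-quasiconformal, is supported in $\{|z|\le s\}$, and takes $0$ to $sf(0)$. Let $f_0$ be the identity.

Choose $0<\varepsilon<r$ so small that any point can be taken to any point within distance $2\varepsilon$ by a $(K/K')$-quasiconformal diffeomorphism supported in the unit hyperbolic ball about the first point. Put $r'=r+\varepsilon$, and define $s_0<1$ by $d(0,s_0f(0))=r-\varepsilon$.

Let $d(0,y)\le r'$. For some $s\le s_0$, a conjugate of $f_s$ by a rotation takes $0$ to within $2\varepsilon$ of $y$. Composing with one of the above diffeomorphisms gives the required map, with support in a ball independent of $y$.
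\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: K_n}]
Let $N\ne\HH^n$ be $K$-quasiconformally homogeneous. Take $x,y\in N$ whose classes in $N/\Iso^+(N)$ are at distance at least $\delta_n$, and a $K$-quasiconformal $f$ with $f(x)=y$. The lift given by Proposition~\ref{p: BCMT} moves a lift of $x$ by at least $d(x,g^{-1}(y))\ge\delta_n$. Thus $K_n\ge D_n(\delta_n)$.

Conversely, let $K>D_n(\delta_n)$. Recall that $\delta_n>0$ \cite[Section~3]{BCT}, and take $r'>\delta_n$ and $L$ from Lemma~\ref{l: support}. Choose a closed orbifold $\HH^n/\Gamma$ of diameter at most $r'$. The non-trivial elements of $\Gamma$ that move some point by at most $2L+1$ form finitely many conjugacy classes. As a finitely generated linear group, $\Gamma$ is residually finite. So it has a normal subgroup $\Gamma'$ of finite index that contains none of those elements. Then $N=\HH^n/\Gamma'$ is a closed manifold with injectivity radius greater than $L$.

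Given $x,y\in N$, some isometry in $\Gamma/\Gamma'$ takes $x$ to a point $x'$ within distance $r'$ of $y$. Transplant the map of Lemma~\ref{l: support} to the embedded ball $B(x',L)$, and extend it by the identity. It takes $x'$ to $y$. Hence $N$ is $K$-quasiconformally homogeneous, and $K_n\le D_n(\delta_n)$.

Finally, consider the shear of the upper half-space
\[
(x_1,\dots,x_n)\mapsto\big(x_1+2\sinh(r/2)\,x_n,\ x_2,\dots,x_n\big)\;.
\]
It fixes the boundary and moves every point a distance $r$. Its singular values are $e^{r/2},1,\dots,1,e^{-r/2}$, so its dilatation is $e^{nr/2}$. By Theorem~\ref{t: main}-(ii), we get $K_3\le D_3(0.642)\le e^{0.963}<2.62$.
\end{proof}

\section{Open problems}

\begin{problem}
Determine $\delta_3$. Is it attained by $\OO_1$?
\end{problem}

We have not compared $\OO_1$ with the other orbifolds of small volume. Those whose isotropy groups are all cyclic or dihedral are natural competitors.

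\begin{problem}
Determine the function $D_3$, and decide whether some hyperbolic $3$-manifold other than $\HH^3$ is $K_3$-quasiconformally homogeneous.
\end{problem}

By Theorem~\ref{t: K_n}, answers to these two problems would complete \cite[Problem~5]{BCT}.

\begin{thebibliography}{99}

\bibitem{BCMT} P.~Bonfert-Taylor, R.~D. Canary, G.~Martin and E.~Taylor, \emph{Quasiconformal homogeneity of hyperbolic manifolds}, Math. Ann. \textbf{331} (2005), 281--295.

\bibitem{BCT} P.~Bonfert-Taylor, R.~Canary and E.~Taylor, \emph{Quasiconformal homogeneity after Gehring and Palka}, Comput. Methods Funct. Theory \textbf{14} (2014), 417--430; arXiv:1401.3662.

\bibitem{BMRT} P.~Bonfert-Taylor, G.~Martin, A.~W. Reid and E.~Taylor, \emph{Teichm\"uller mappings, quasiconformal homogeneity, and non-amenable covers of Riemann surfaces}, Pure Appl. Math. Q. \textbf{7} (2011), 455--468.

\bibitem{CF} T.~Chinburg and E.~Friedman, \emph{The smallest arithmetic hyperbolic three-orbifold}, Invent. Math. \textbf{86} (1986), 507--527.

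\bibitem{CS} N.~J. Cornish and D.~N. Spergel, \emph{On the eigenmodes of compact hyperbolic $3$-manifolds}, arXiv:math/9906017.

\bibitem{DM} D.~A. Derevnin and A.~D. Mednykh, \emph{Geometric properties of discrete groups acting with fixed points in Lobachevsky space}, Soviet Math. Dokl. \textbf{37} (1988), 614--617.

\bibitem{GM} F.~W. Gehring and G.~J. Martin, \emph{Minimal co-volume hyperbolic lattices, I: The spherical points of a Kleinian group}, Ann. of Math. (2) \textbf{170} (2009), 123--161.

\bibitem{GP} F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Grad. Texts in Math. 219, Springer, 2003.

\bibitem{MM} T.~H. Marshall and G.~J. Martin, \emph{Minimal co-volume hyperbolic lattices, II: Simple torsion in a Kleinian group}, Ann. of Math. (2) \textbf{176} (2012), 261--301.

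\bibitem{McM} C.~T. McMullen, \emph{Renormalization and $3$-manifolds which fiber over the circle}, Ann. of Math. Stud. 142, Princeton University Press, 1996.

\bibitem{V} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
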